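\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{introstable}{Theorem~\ref{thm:stable}}
\newtheorem*{introsparse}{Theorem~\ref{thm:sparse}}
\newtheorem*{introwild}{Corollary~\ref{cor:wild}}
\newtheorem*{introproduct}{Theorem~\ref{thm:product}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Central torsors and the varieties of reductive groups}
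\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Popov asked for a classification of the reductive groups with isomorphic underlying varieties, and of the compact Lie groups which are homotopy equivalent.
We prove that both problems are wild.
This follows from a complete solution for groups whose simple factors are symplectic of widely separated ranks, where the answer is given by representations of a poset.
The main step uses the Sullivan conjecture to rule out equivariant maps from large groups to small ones.
For arbitrary groups, we show that the trivial torsors with central monodromy give a complete invariant up to stabilization.

We also answer Popov's question on simple groups whose variety is a product.
A simple complex group has this property if and only if it is of type $D_4$, and the same holds up to homotopy.
\end{abstract}

\maketitle

\tableofcontents

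\section{Introduction}

This paper concerns how much of a connected reductive group is remembered by its underlying variety, and how much of a compact connected Lie group is remembered by its homotopy type.
Something is lost in both cases, since $\SO(4)$ and $\SO(3)\times\Sp(1)$ have the same underlying space.
Popov's study of this phenomenon ends with a list of questions~\cite{Pop}, which includes the following three.
\begin{enumerate}
\item[(Q1)] Classify the pairs of non-isomorphic connected reductive groups whose varieties are isomorphic.
\item[(Q2)] Do the same for homotopy equivalent compact connected Lie groups.
\item[(Q3)] Is the variety of a connected simple group ever a product of varieties of positive dimension?
\end{enumerate}

Our main invariant is built from the center.
Let $D=\wt D/Z$ be semisimple and let $H$ be simple and simply connected.
A homomorphism $\chi$ from $Z$ to the center of $H$ determines an $H$-torsor $(\wt D\times H)/Z$ over $D$, which we call a \textbf{central torsor}.
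The $\chi$ whose torsor is trivial form a finite abelian group $V_H(D)$.
This makes sense both for complex groups, where $\cong$ will mean isomorphism of varieties, and for compact groups, where $\cong$ will mean diffeomorphism.

These groups answer (Q1) and (Q2) up to stabilization.

\begin{introstable}
Let $G$ and $G'$ have derived groups $D$ and $D'$.
Then $G\times L\cong G'\times L$ for some simply connected semisimple group $L$ if and only if $G$ and $G'$ have isomorphic Lie algebras and some isomorphism $\pi_1D\to\pi_1D'$ identifies $V_H(D')$ with $V_H(D)$ for every simple factor $H$ of $\wt D$.
\end{introstable}

In particular, homotopy equivalent compact connected Lie groups become diffeomorphic after multiplication by $\wt D$.

The harder task is to compute $V_H$.
We do this, and also remove the stabilization, for a class of symplectic groups.
Write $m\preceq n$ if $m\le n$ and the largest power of $2$ dividing $m$ also divides $n$.
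Call a set of positive integers \textbf{sparse} if each of its elements is sufficiently large compared to the smaller ones (Definition~\ref{defn:sparse}).
If $D=(\Sp(n_1)\times\dots\times\Sp(n_r))/Z$, then the coordinates of $Z$ are characters $\chi_i$ which span the $\F_2$-vector space $V=\Hom(Z,\pm1)$.
Let $U_n\subseteq V$ be the span of the $\chi_i$ with $n_i\preceq n$.

\begin{introsparse}
Let $G$ be a connected reductive complex group whose simple factors are of type $C$, with a sparse set $S$ of ranks.
For any connected reductive group $G'$, the following are equivalent:
\begin{enumerate}
\item the varieties of $G$ and $G'$ are isomorphic;
\item their compact forms are diffeomorphic;
\item their compact forms are homotopy equivalent;
\item their Lie algebras are isomorphic, and so are their systems of subspaces $(V;(U_n)_{n\in S})$.
\end{enumerate}
\end{introsparse}

Sparse sets can have arbitrarily many pairwise incomparable elements, and five are enough to encode pairs of matrices.

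\begin{introwild}
There are five ranks $n_1,\dots,n_5$ and, for each pair $(A,B)$ of $d\times d$ matrices over $\F_2$, a central quotient $G_{A,B}$ of $\prod_i\Sp(n_i)^d$ with the following property.
The groups $G_{A,B}$ and $G_{A',B'}$ have isomorphic varieties if and only if they are homotopy equivalent, if and only if $(A,B)$ and $(A',B')$ are simultaneously conjugate.
\end{introwild}

Thus (Q1) and (Q2) are wild in the usual sense of representation theory: an answer to either would classify pairs of matrices up to simultaneous conjugation.

Question (Q3), on the other hand, has a short answer.

\begin{introproduct}
The variety of a connected simple complex group $G$ is a product of two varieties of positive dimension if and only if $G$ is homotopy equivalent to a product of two non-contractible spaces, if and only if $G$ is of type $D_4$.
\end{introproduct}

We point out three things that we do not prove.
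We do not compute $V_H(D)$ for all $H$ and $D$.
The growth rate in the definition of sparseness comes from a compactness argument, and we have no estimate for it.
Finally, outside the setting of Theorem~\ref{thm:sparse}, we do not decide whether homotopy equivalent compact Lie groups must be diffeomorphic.

\subsection*{Relation to other work}
Baum and Browder~\cite{BB} proved that a compact simple Lie group is determined by its homotopy type among simple groups, and that this fails for semisimple groups.
Scheerer~\cite{Sch} proved that homotopy equivalent compact connected Lie groups are locally isomorphic; see also~\cite{Boe}.
Popov~\cite{Pop} showed that the variety of a reductive group carries finitely many group structures up to isomorphism, and only one if the group is simple, or semisimple and simply connected.
He also constructed non-isomorphic semisimple groups with isomorphic varieties.
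The shears of Lemma~\ref{lem:shear} are the mechanism behind these known examples.
Theorem~\ref{thm:sparse} shows that, for the groups it covers, shears account for all coincidences.

The proof of Theorem~\ref{thm:stable} uses the fibre product trick of Hilton and Roitberg~\cite{HR}, which is known in affine geometry from Danielewski's surfaces.
The calculation in Lemma~\ref{lem:height} is of the kind made in~\cite{BB}.
It cannot by itself obstruct equivariant maps out of $\Sp(m)$ for $m$ odd, and for that we use McGibbon's extension~\cite{McG} of Miller's theorem~\cite{Mil}.
Bartsch~\cite{Bar} used the Segal conjecture in a similar spirit to obtain asymptotic Borsuk--Ulam theorems for spheres.
The encoding of matrices by subspaces is classical; see~\cite{GP}.

The octonionic splitting of the manifold $\SO(8)$ is also classical, so the content of Theorem~\ref{thm:product} is that there are no other examples.
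Its proof combines known Steenrod operations at different primes.
At a single odd prime, most simple groups do decompose~\cite{MT70}.

\subsection*{Outline}
Section~\ref{sec:torsors} defines the groups $V_H$ and gives the stable classification.
Section~\ref{sec:symplectic} contains the main argument.
It computes $V_H$ for sparse symplectic groups, classifies these groups, and deduces wildness.
Section~\ref{sec:products}, which is independent of the previous two, treats product decompositions.
Section~\ref{sec:examples} illustrates the classification.

\subsection*{Notation and conventions}
All algebraic and Lie groups under classification are connected.
We work in two parallel settings.
In the \emph{algebraic setting}, groups are reductive over $\mathbb C$ and maps are morphisms of varieties.
In the \emph{compact setting}, groups are compact Lie groups and maps are smooth.
Maps between groups need not be homomorphisms, and $\cong$ refers only to the underlying varieties or manifolds.
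We write $\simeq$ for homotopy equivalence.
A reductive group deformation retracts onto its compact form, and we use the same name for both.
Thus $\Sp(n)$ has rank $n$ and center $\{\pm1\}$.
A group is simple if its Lie algebra is.
We write $Z(H)$ for the center of $H$, and $v(n)$ for the exponent of $2$ in $n$.

\section{Central torsors and shears}\label{sec:torsors}

In Section~\ref{ss:VH} we reduce to semisimple groups and define our invariant.
In Section~\ref{ss:stable} we turn trivializations of central torsors into isomorphisms, and deduce the stable classification.
Everything in this section holds in both settings.

\subsection{The groups $V_H$}\label{ss:VH}

We first recall that the central torus splits off as a space. In the algebraic setting, this is~\cite[Theorem~1]{Pop}.

\begin{lem}\label{lem:torus}
If $D$ is the derived group of $G$, then $G\cong D\times T$ for a torus $T$ of dimension $\dim Z(G)$.
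\end{lem}

\begin{proof}
A maximal torus of $G$ meets $D$ in a maximal torus of $D$.
Let $T$ be a complementary subtorus.
Then $T$ maps isomorphically onto $G/D$, so $G$ is a semidirect product of $D$ and $T$.
\end{proof}

Fix one simply connected simple group of each type.
We write a semisimple group as
\[ D=\wt D/Z,\qquad \wt D=H_1\times\dots\times H_r, \]
where the $H_i$ are among the chosen groups and $Z=\pi_1D$ is central in $\wt D$.
The coordinates of $Z$ are homomorphisms $\chi_i:Z\to Z(H_i)$.

\begin{defn}
Let $H$ be simple and simply connected, and let $\chi:Z\to Z(H)$ be a homomorphism.
A \textbf{$\chi$-map} is a map $f:\wt D\to H$ such that $f(zg)=\chi(z)f(g)$ for all $z\in Z$ and $g\in\wt D$.
We write $V_H(D)\subseteq\Hom(Z,Z(H))$ for the set of those $\chi$ for which a $\chi$-map exists.
\end{defn}

A $\chi$-map is the same thing as a section of the central torsor $(\wt D\times H)/Z\to D$, where $Z$ acts on $H$ through $\chi$.
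A smooth fibre bundle with a continuous section has a smooth one, so in the compact setting we may equally well use continuous $\chi$-maps.

\begin{lem}\label{lem:VH}
\leavevmode
\begin{enumerate}
\item The set $V_H(D)$ is a subgroup, and it contains $\chi_i$ whenever $H_i=H$.
\item If a map $D\to D'$ of semisimple groups induces $\phi:Z\to Z'$ on fundamental groups, then $\phi^*V_H(D')\subseteq V_H(D)$.
In the compact setting, the map need only be continuous.
\end{enumerate}
\end{lem}

\begin{proof}
Since our homomorphisms take central values, the pointwise product of a $\chi$-map and an $\eta$-map is a $\chi\eta$-map, and the pointwise inverse of a $\chi$-map is a $\chi^{-1}$-map.
Constant maps serve for the trivial homomorphism, and the projection to $H_i$ is a $\chi_i$-map.
This proves (1).

For (2), the map lifts to a map $u:\wt D\to\wt D'$ with $u(zg)=\phi(z)u(g)$.
In the algebraic setting, the lift is a morphism because finite \'etale covers of $\wt D$ are trivial.
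If $f$ is a $\chi'$-map, then $f\circ u$ is a $(\chi'\circ\phi)$-map.
\end{proof}

\subsection{The stable classification}\label{ss:stable}

Given any group $H$ and a homomorphism $\chi:Z\to Z(H)$, let $H_\chi$ denote $H$ with $Z$ acting by multiplication through $\chi$.

\begin{lem}\label{lem:shear}
Let $Z$ act on a variety or manifold $Y$, and let $f:Y\to H_\eta$ be equivariant.
Then the \textbf{shear} $(y,h)\mapsto(y,f(y)h)$ is an equivariant isomorphism $Y\times H_\chi\to Y\times H_{\chi\eta}$.
\end{lem}

\begin{proof}
The inverse is $(y,h)\mapsto(y,f(y)^{-1}h)$.
Equivariance is the identity $f(zy)\chi(z)h=\chi(z)\eta(z)f(y)h$, which holds because $\chi(z)$ is central.
\end{proof}

\begin{thm}\label{thm:stable}
Let $G$ and $G'$ have derived groups $D=\wt D/Z$ and $D'=\wt D'/Z'$.
The following are equivalent:
\begin{enumerate}
\item $G\times L\cong G'\times L$ for some simply connected semisimple group $L$;
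\item $G$ and $G'$ have isomorphic Lie algebras, and there is a group isomorphism $\phi:Z\to Z'$ such that $\phi^*V_H(D')=V_H(D)$ for every simple factor $H$ of $\wt D$;
\item $G\times\wt D\cong G'\times\wt D$.
\end{enumerate}
In the compact setting, one may replace $\cong$ by $\simeq$ in \textup{(1)}.
\end{thm}

\begin{proof}
(1) $\implies$ (2):
By Scheerer's theorem~\cite{Sch}, homotopy equivalent compact connected Lie groups have isomorphic Lie algebras.
So $G\times L$ and $G'\times L$ have isomorphic Lie algebras, and hence so do $G$ and $G'$.
By Lemma~\ref{lem:torus}, we have an isomorphism, or a homotopy equivalence,
\[ D\times T\times L\longrightarrow D'\times T'\times L. \]
It restricts to an isomorphism $\phi:Z\to Z'$ between the torsion subgroups of the fundamental groups.
Composing with the inclusion of $D$ and the projection to $D'$ gives a map $D\to D'$ which induces $\phi$.
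In the same way, the inverse gives a map $D'\to D$ which induces $\phi^{-1}$.
Now apply Lemma~\ref{lem:VH}(2) to both maps.

(2) $\implies$ (3):
Identify $\wt D'$ with $\wt D$.
Let $\chi:Z\to Z(\wt D)$ be the inclusion, and let $\eta$ be $\phi$ followed by the inclusion of $Z'$.
By Lemma~\ref{lem:VH}(1) and our assumption, the $i$-th coordinate of $\eta$ lies in $V_{H_i}(D)$.
So there is an equivariant map $\wt D_\chi\to\wt D_\eta$.
By symmetry, there is also one in the other direction.
The two associated shears give
\[ D\times\wt D=(\wt D_\chi\times\wt D_1)/Z\;\cong\;(\wt D_\chi\times\wt D_\eta)/Z\;\cong\;(\wt D_1\times\wt D_\eta)/Z=\wt D\times D'. \]
The centers of $G$ and $G'$ have the same dimension, so (3) follows from Lemma~\ref{lem:torus}.

(3) $\implies$ (1): Take $L=\wt D$.
\end{proof}

\begin{cor}
If the compact groups $G$ and $G'$ are homotopy equivalent, then $G\times\wt D$ and $G'\times\wt D$ are diffeomorphic. \qed
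\end{cor}

\section{Symplectic groups}\label{sec:symplectic}

To compute $V_H$, we need to construct some equivariant maps and to rule out all others.
Section~\ref{ss:odd} does the former, using representations.
Section~\ref{ss:test} does the latter, by building spaces which map equivariantly to all large symplectic groups but not to a given small one.
We combine the two in Section~\ref{ss:classification}, and prove wildness in Section~\ref{ss:wild}.

\subsection{Odd homomorphisms}\label{ss:odd}

A map $f$ between spaces with involutions, both written $x\mapsto-x$, is \textbf{odd} if $f(-x)=-f(x)$.

\begin{lem}\label{lem:odd}
If $v(m)\le v(n)$ and $n\ge m4^{m-1}$, then there is an odd homomorphism $\Sp(m)\to\Sp(n)$.
\end{lem}

\begin{proof}
Let $W$ be the standard complex representation of $\Sp(m)$, of dimension $2m$.
For odd $k$, the symplectic form on $W$ induces an invariant symplectic form on $\Lambda^kW$, and $-1$ acts on $\Lambda^kW$ as $-1$.
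The sum $W'$ of these representations has dimension $2\cdot4^{m-1}$.
The greatest common divisor of $m$ and $4^{m-1}$ is a power of $2$ dividing $m$, so it divides $n$.
Since $n\ge m4^{m-1}$, we can write $n=am+b4^{m-1}$ with integers $a,b\ge0$.
The symplectic representation $W^{\oplus a}\oplus W'^{\oplus b}$ gives the required homomorphism of complex groups.
After a conjugation, it preserves the compact forms.
\end{proof}

\subsection{Test spaces}\label{ss:test}

In this subsection, the groups $\Sp(n)$ are compact, maps are continuous, and cohomology has coefficients in $\F_2$.
A double cover $\wt X\to X$ has an associated real line bundle $\lambda$, a class $w=w_1(\lambda)$, and a quaternionic line bundle $\xi=\lambda\otimes\Hb$.
Since $n\xi=(\wt X\times\Hb^n)/{\pm1}$, this bundle is trivial if and only if there is an odd map $\wt X\to\Sp(n)$.

Fix $n\ge1$ and put $h=2^{v(n)+2}$.
Let $M$ be the set of $m\le2n$ with $v(m)>v(n)$, which contains $2n$.
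Consider the spaces
\[ Y=\prod_{m\in M}\Sp(m),\qquad B=Y/{\pm1},\qquad Q=\Sp(n)/{\pm1}, \]
where $-1$ acts diagonally on $Y$.
Let $w\in H^1(B)$ and $u\in H^1(Q)$ be the classes of the evident double covers.

\begin{lem}\label{lem:height}
We have $u^h=0$ and $w^h\ne0$.
\end{lem}

\begin{proof}
The identity of $\Sp(n)$ is odd, so $n\xi$ is trivial over $Q$.
Its underlying real bundle is $4n\lambda$, and therefore $(1+u)^{4n}=1$.
As $4n/h$ is odd, the term of dimension $h$ in this equation reads $u^h=0$.

Up to homotopy, $B$ is the total space of the principal $Y$-bundle $(S^\infty\times Y)/{\pm1}\to\mathbb RP^\infty$, and $w$ is the pullback of the generator $x\in H^1(\mathbb RP^\infty)$.
The algebra $H^*(\Sp(m))$ is exterior on classes of dimension $4i-1$, for $1\le i\le m$.
These transgress to the Stiefel--Whitney classes $w_{4i}(4m\lambda)=\binom{4m}{4i}x^{4i}$.
For $m\in M$, the number $2h$ divides $4m$, so these classes vanish when $4i<2h$.
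Hence the differentials $d_r$ of the Serre spectral sequence vanish on algebra generators, and so identically, for $r<2h$.
The class $x^h$ can only be hit by a differential $d_r$ with $r\le h$, so it survives.
\end{proof}

It follows that there is no odd map $Y\to\Sp(n)$.
We will show that this remains true after making $\xi$ stably trivial, even though doing so kills $w^4$.
We use three known facts about the $2$-completion $\widehat Q$ of $Q$.
Note that $Q$ is a nilpotent finite complex, so that $H^*(\widehat Q)=H^*(Q)$.
\begin{enumerate}
\item[(F1)] (Sullivan~\cite{Sul}.)
For finite complexes $X$, the sets $[X,\widehat Q]$ carry compact Hausdorff topologies, natural in $X$, for which pulling back a given mod $2$ cohomology class is locally constant.
\item[(F2)] (McGibbon~\cite{McG}.)
If $P$ is a connected infinite loop space with torsion fundamental group, then the space of pointed maps from $P$ to the $p$-completion of a nilpotent finite complex is weakly contractible.
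\item[(F3)] (Zabrodsky's lemma; see~\cite[Section~9]{Mil}.)
If $E\to B$ is a principal bundle with connected fibre $P$, and $\Map_*(P,\widehat Q)$ is weakly contractible, then $[B,\widehat Q]\to[E,\widehat Q]$ is a bijection.
\end{enumerate}

\begin{prop}\label{prop:test}
For each $n\ge1$ there is a closed manifold $T_n$ with a double cover $\wt T_n$ such that:
\begin{enumerate}
\item there is an odd map $\wt T_n\to\Sp(m)$ if $m\le n$ and $v(m)>v(n)$;
\item there is an odd map $\wt T_n\to\Sp(m)$ if $m\ge\dim T_n$;
\item there is no odd map $\wt T_n\to\Sp(n)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $E_k\to B$ be the principal $\Sp(k)$-bundle of orthonormal frames of $\xi\oplus\Hb^{k-1}$.
Give $E_k$ the double cover $\wt E_k$ pulled back from $Y\to B$.
We claim that we can take $T_n=E_k$ for some $k$.

Every $E_k$ satisfies (1), by means of the projections $\wt E_k\to Y\to\Sp(m)$.
Over $E_k$, the bundle $\xi$ is stably trivial, and hence so is $m\xi$.
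Write $\Sp=\bigcup_k\Sp(k)$.
Since $\Sp/\Sp(m)$ is $(4m+2)$-connected, $m\xi$ is trivial when $m\ge\dim E_k$.
So every $E_k$ also satisfies (2).

Suppose that no $E_k$ satisfies (3).
An odd map $\wt E_k\to\Sp(n)$ descends to a map $E_k\to Q$ which pulls $u$ back to $w$.
Thus the sets
\[ C_k=\{\,f\in[E_k,\widehat Q]\mid f^*u=w\,\} \]
are all non-empty.
They form an inverse system under restriction along $E_1\subset E_2\subset\cdots$.
By (F1), they are compact Hausdorff, so the inverse limit is non-empty.
By the homotopy extension property, an element of the limit is represented by a map
\[ f:E=\textstyle\bigcup_kE_k\longrightarrow\widehat Q. \]

The projection $\pi:E\to B$ is a principal bundle with fibre $\Sp$.
This is a simply connected infinite loop space, by Bott periodicity.
So (F2) and (F3) give a map $g:B\to\widehat Q$ with $f\simeq g\circ\pi$.
The classes $g^*u$ and $w$ agree on $E_1$.
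The map $H^1(B)\to H^1(E_1)$ is injective, because $E_1\to B$ has connected fibres, and so $g^*u=w$.
But then $w^h=g^*(u^h)=0$, which contradicts Lemma~\ref{lem:height}.
\end{proof}

\subsection{The classification}\label{ss:classification}

Choose a manifold $T_n$ as in Proposition~\ref{prop:test} for each $n$.

\begin{defn}\label{defn:sparse}
Put $F(n)=\max(n+1,\,n4^{n-1},\,\dim T_n)$.
A set $S$ of positive integers is \textbf{sparse} if $n\ge F(m)$ whenever $m<n$ are in $S$.
We write $m\preceq n$ if $m\le n$ and $v(m)\le v(n)$, and $m\prec n$ if in addition $m\ne n$.
\end{defn}

We return to working in both settings.
Let
\[ D=(\Sp(n_1)\times\dots\times\Sp(n_r))/Z, \]
where the $n_i$ need not be distinct, and suppose that $S=\{n_1,\dots,n_r\}$ is sparse.
We write $V=\Hom(Z,\pm1)$ additively, as a vector space over $\F_2$.
It is spanned by the coordinates $\chi_1,\dots,\chi_r$.
For $n\in S$, let $U_n$ be the span of the $\chi_i$ with $n_i\preceq n$.
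We call $(V;(U_n)_{n\in S})$ the \textbf{system of subspaces} of any group whose derived group is $D$.

If $m\preceq n$ are in $S$, then there is an odd homomorphism $\rho_{m,n}:\Sp(m)\to\Sp(n)$.
This is the identity if $m=n$, and is given by Lemma~\ref{lem:odd} otherwise.

\begin{prop}\label{prop:compute}
For $n\in S$, we have $V_{\Sp(n)}(D)=U_n$.
\end{prop}

\begin{proof}
If $n_i\preceq n$, then $g\mapsto\rho_{n_i,n}(g_i)$ is a $\chi_i$-map.
So $U_n\subseteq V_{\Sp(n)}(D)$, by Lemma~\ref{lem:VH}(1).

For the other inclusion, it suffices to treat the compact setting.
Indeed, we can restrict an algebraic $\chi$-map to the compact form, and compose it with the retraction of the complex group $\Sp(n)$ onto its compact form given by polar decomposition, which is odd.

Let $\chi\in V$ lie outside $U_n$.
There is a $z\in Z$ such that $\chi(z)=-1$, while $\chi_i(z)=1$ whenever $n_i\preceq n$.
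Consider an index $i$ with $\chi_i(z)=-1$, so that $n_i\not\preceq n$.
Either $n_i\le n$ and $v(n_i)>v(n)$, or else $n_i>n$, in which case $n_i\ge\dim T_n$ by sparseness.
In both cases, Proposition~\ref{prop:test} gives an odd map $t_i:\wt T_n\to\Sp(n_i)$.
For the remaining indices, let $t_i$ be constant.
The map $t=(t_i):\wt T_n\to\wt D$ satisfies $t(-y)=z\,t(y)$.
If $f:\wt D\to\Sp(n)$ were a $\chi$-map, then $f\circ t$ would be odd.
This is impossible by Proposition~\ref{prop:test}(3).
\end{proof}

\begin{thm}\label{thm:sparse}
Let $G$ be a reductive complex group whose simple factors are of type $C$, with a sparse set $S$ of ranks.
For any reductive group $G'$, the following are equivalent:
\begin{enumerate}
\item the varieties of $G$ and $G'$ are isomorphic;
\item their compact forms are diffeomorphic;
\item their compact forms are homotopy equivalent;
\item their Lie algebras are isomorphic, and so are their systems of subspaces.
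\end{enumerate}
\end{thm}

\begin{proof}
Each of (1) and (2) implies (3), and (3) implies (4) by Theorem~\ref{thm:stable} and Proposition~\ref{prop:compute}.

Assume (4).
We prove (1) and (2) at the same time.
By Lemma~\ref{lem:torus}, we may assume that $G$ and $G'$ are semisimple.
Identify their universal covers, and use the isomorphism of systems to identify $Z'$ with $Z$.
Then $G$ and $G'$ are the quotients of $\prod_i\Sp(n_i)$ by two actions of $Z$.
These are given by tuples $(\chi_i)$ and $(\chi_i')$ in $V$ which define the same subspaces $U_n$.

Suppose that $j\ne i$ and $n_j\preceq n_i$.
By Lemma~\ref{lem:shear}, the shear $g_i\mapsto\rho_{n_j,n_i}(g_j)g_i$ shows that the move
\begin{equation}\label{eq:move}
\chi_i\longmapsto\chi_i+\chi_j
\end{equation}
does not change the quotient, up to $\cong$.
It does not change any $U_n$ either, since $\preceq$ is transitive.
So it is enough to transform $(\chi_i)$ into $(\chi_i')$ by such moves.

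Fix $n\in S$.
Let $I$ be the set of indices with $n_i=n$, and let $N=\sum_{m\prec n}U_m$, where $m$ runs over $S$.
The tuples $(\chi_i)_{i\in I}$ and $(\chi_i')_{i\in I}$ define two surjections $\F_2^I\to U_n/N$.
These differ by an automorphism of $\F_2^I$, and over $\F_2$ every invertible matrix is a product of elementary transvections.
Hence, by moves~\eqref{eq:move} with $i,j\in I$, we can arrange that $\chi_i-\chi_i'\in N$ for all $i\in I$.
The space $N$ is spanned by the $\chi_j$ with $n_j\prec n$, so further moves give $\chi_i=\chi_i'$ for all $i\in I$.
We have only changed characters indexed by $I$.
Doing this for each $n\in S$ in turn completes the proof.
\end{proof}

\subsection{Wildness}\label{ss:wild}

Choose $n_1<\dots<n_5$ recursively so that $v(n_i)=5-i$ and $n_i\ge F(n_j)$ for $j<i$.
These numbers form a sparse set, and they are pairwise incomparable for $\preceq$.
Identify the center of $\prod_{i=1}^5\Sp(n_i)^d$ with $(\F_2^d)^5$.
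For $d\times d$ matrices $A$ and $B$ over $\F_2$, define
\[ Z_{A,B}=\{(x,\;y,\;x+y,\;x+Ay,\;x+By)\mid x,y\in\F_2^d\},\qquad
G_{A,B}=\Big(\prod_{i=1}^5\Sp(n_i)^d\Big)\Big/Z_{A,B}. \]

\begin{cor}\label{cor:wild}
The groups $G_{A,B}$ and $G_{A',B'}$ satisfy the equivalent conditions of Theorem~\ref{thm:sparse} if and only if there is a $P\in\mathrm{GL}_d(\F_2)$ with $A'=PAP^{-1}$ and $B'=PBP^{-1}$.
\end{cor}

\begin{proof}
Since the $n_i$ are incomparable, the annihilator of $U_{n_i}$ in $Z_{A,B}$ is the kernel of the $i$-th projection to $\F_2^d$.
In the coordinates $(x,y)$, the five kernels are
\[ \{x=0\},\quad\{y=0\},\quad\{x=y\},\quad\{x=Ay\},\quad\{x=By\}. \]
So condition (4) asks for a linear automorphism of $\F_2^d\oplus\F_2^d$ which carries these subspaces to the corresponding ones for $(A',B')$.
An automorphism preserves the first three exactly when it has the form $P\oplus P$.
It then matches the last two exactly when $PA=A'P$ and $PB=B'P$.
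\end{proof}

\section{Simple groups which are products}\label{sec:products}

In this section we answer (Q3).
The decompositions in type $D_4$ are given in Section~\ref{ss:D4}.
In Section~\ref{ss:indecomposable} we show that no other type decomposes, even up to homotopy.
The facts we use about the cohomology of compact Lie groups can be found in~\cite{MT91}, unless another reference is given.

\subsection{Type $D_4$}\label{ss:D4}

\begin{prop}\label{prop:D4}
In either setting, every group of type $D_4$ is a product of two varieties, respectively closed manifolds, of positive dimension.
\end{prop}

\begin{proof}
Let $\Sigma$ be the set of elements of norm one in the complex, respectively real, octonions.
Let $\SO(8)$ be the special orthogonal group of the norm, and let $\SO(7)$ be the stabilizer of $1$.
The norm is multiplicative and $\Sigma$ is connected, so left multiplication $L_a$ lies in $\SO(8)$ for $a\in\Sigma$.
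Thus $a\mapsto L_a$ is a section of the evaluation map $g\mapsto g(1)$, and
\[ \Sigma\times\SO(7)\longrightarrow\SO(8),\qquad(a,k)\longmapsto L_ak \]
is an isomorphism, with inverse $g\mapsto(g(1),L_{g(1)}^{-1}g)$.
Since $-L_ak=L_{-a}k$, it descends to an isomorphism $(\Sigma/{\pm1})\times\SO(7)\cong\SO(8)/{\pm1}$.
Since $\Sigma$ is simply connected, it lifts to an isomorphism $\Sigma\times\Spin(7)\cong\Spin(8)$.
The two remaining quotients of $\Spin(8)$ are isomorphic to $\SO(8)$, by triality.
\end{proof}

\subsection{The other types}\label{ss:indecomposable}

Let $K$ be a compact, simply connected, simple group, and suppose that $K\simeq X\times Y$, with $X$ and $Y$ non-contractible.
As homotopy retracts of $K$, both factors are simply connected H-spaces of CW type with finitely generated homology.

The rational cohomology of $K$ is exterior on classes of dimensions $2d-1$, and we call the numbers $d$ the \textbf{degrees} of $K$.
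They are distributed, with multiplicity, between $X$ and $Y$.
The degree $2$ occurs exactly once, and we name the factors so that it belongs to $X$.

\begin{lem}\label{lem:Y}
The space $Y$ has at least one degree.
If it has exactly one, counted with multiplicity, then that degree is $4$.
\end{lem}

\begin{proof}
For a field $k$, let $t_k(X)$ be the largest dimension in which $H_*(X;k)$ is non-zero.
Then $t_k(X)+t_k(Y)=\dim K$ for all $k$, and $t_{\F_p}\ge t_\Qb$.
So $t_{\F_p}(Y)=t_\Qb(Y)$ for all $p$.
If $Y$ had no degrees, it would therefore be acyclic, and hence contractible.

By a theorem of Browder~\cite{Bro}, which relies on Adams's solution of the Hopf invariant one problem, a simply connected H-space with finitely generated homology and the rational cohomology of a sphere is homotopy equivalent to $S^3$ or $S^7$.
Since $2$ is not a degree of $Y$, the second claim follows.
\end{proof}

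Let $p$ be a prime such that the integral cohomology of $K$ has no $p$-torsion.
Then $H^*(K;\F_p)$ is exterior on classes of the same dimensions $2d-1$.
Write $Q^d$ for its indecomposables in dimension $2d-1$, and let $P^1$ mean $\mathrm{Sq}^2$ if $p=2$.

\begin{lem}\label{lem:link}
Suppose that some iterate of $P^1$ induces a non-zero map $Q^{c}\to Q^d$.
If $c$ is not a degree of $Y$, then $d$ is a degree of $X$.
\end{lem}

\begin{proof}
The indecomposables of $H^*(X;\F_p)\otimes H^*(Y;\F_p)$ are the direct sum of those of the two factors, compatibly with Steenrod operations.
Both factors are exterior algebras, since their tensor product is.
As $X$ and $Y$ have no $p$-torsion, their mod $p$ and rational Poincar\'e series agree.
So the dimension of $Q^d(X)$ is the multiplicity of $d$ as a degree of $X$, and likewise for $Y$.
By assumption, $Q^c=Q^c(X)$, and the image of this space is a non-zero subspace of $Q^d(X)$.
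\end{proof}

\begin{prop}\label{prop:indecomposable}
The group $K$ is $\Spin(8)$.
\end{prop}

\begin{proof}
We begin with the classical groups.
The degrees of $\SU(n)$ are $2,3,\dots,n$.
There are generators $x_d$ of $Q^d$, which restrict to the suspensions of the classes $t^{d-1}$ on $\Sigma\mathbb CP^{n-1}\subset\SU(n)$, and so
\begin{equation}\label{eq:P1}
P^1x_c=(c-1)\,x_{c+p-1}.
\end{equation}
The degrees of $\Sp(n)$ and $\Spin(2n+1)$ are $2,4,\dots,2n$.
The degrees of $\Spin(2n)$ are $2,4,\dots,2n-2$, together with one extra degree $n$.
These groups have no odd torsion.
For odd $p$ and each degree $d$ in the even series, $x_d$ pulls back along the standard representation to a non-zero element of $Q^d$.
So~\eqref{eq:P1} holds for these groups as well.

Let $d>2$ be a degree in one of these series, and choose a prime $p$ dividing $d-1$.
Outside of type $A$, this prime is odd.
Then $c=d-p+1$ is a smaller degree in the same series, and $c-1\equiv1\pmod p$.
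Hence $P^1x_c=x_d$.
In types $A$, $B$ and $C$ the degrees are distinct, so Lemma~\ref{lem:link} and induction show that they all belong to $X$.
This contradicts Lemma~\ref{lem:Y}.

Now let $K=\Spin(2n)$, with $n\ge4$.
We show by induction that every $d\in\{2,4,\dots,2n-2\}$ is a degree of $X$.
Note that this implies that $d$ is not a degree of $Y$, unless $d=n$.
Choose $p$ and $c$ as above.
If $c\ne n$, then Lemma~\ref{lem:link} applies as before.
If $c=n$, then $p-1=d-n\le n-2$, so $b=n-p+1$ is an even number with $2\le b<n$.
We have $b-1\equiv2\pmod p$, and so $P^1P^1x_b=2x_d\ne0$.
Lemma~\ref{lem:link} applies to $b$, which completes the induction.
Only the extra degree $n$ is left for $Y$, and therefore $n=4$ by Lemma~\ref{lem:Y}.

It remains to rule out the exceptional groups, whose degrees are as follows.
\[
\begin{array}{ll}
G_2:\ 2,6 & E_7:\ 2,6,8,10,12,14,18\\
F_4:\ 2,6,8,12 & E_8:\ 2,8,12,14,18,20,24,30\\
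E_6:\ 2,5,6,8,9,12\qquad &
\end{array}
\]
Apart from the degrees $5$ and $9$ of $E_6$ and the degree $10$ of $E_7$, each degree $d>2$ is $p+1$ for a prime $p$ at which $K$ has no torsion.
In each such case, $P^1$ is non-zero on $H^3(K;\F_p)$.
Except for the pairs $(E_7,5)$, $(E_7,7)$ and $(E_8,7)$, this is part of the decomposition of Mimura and Toda~\cite{MT70}: at $p$, the group $K$ has as a factor an $S^3$-bundle over $S^{2p+1}$ on which $P^1\ne0$.
For those three pairs, it follows from~\eqref{eq:P1}, because the homomorphisms $\SU(8)\to E_7\to E_8$ coming from the root subsystems $A_7\subset E_7\subset E_8$ induce isomorphisms on $\pi_3$.
The resulting non-zero class is primitive and of odd dimension, hence indecomposable.
By Lemma~\ref{lem:link}, all of these degrees belong to $X$.
Lemma~\ref{lem:Y} now rules out $G_2$, $F_4$, $E_7$ and $E_8$.

For $E_6$, the degrees of $Y$ are among $5$ and $9$.
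With subscripts now denoting dimensions, we have
\[ H^*(E_6;\F_2)=\F_2[y_3]/(y_3^4)\otimes\Lambda(y_5,y_9,y_{15},y_{17},y_{23}), \]
where $y_5=\mathrm{Sq}^2y_3$, $y_9=\mathrm{Sq}^4y_5$ and $y_{17}=\mathrm{Sq}^8y_9$.
The class $y_3$ comes from $X$, and hence so do $y_5$, $y_9$ and $y_{17}$.
Thus $H^*(Y;\F_2)$ is generated by classes of dimensions $15$ and $23$, and it vanishes in dimensions $9$ and $17$.
So $Y$ has no degrees, which again contradicts Lemma~\ref{lem:Y}.
\end{proof}

\begin{thm}\label{thm:product}
Let $G$ be a simple complex group with compact form $K$.
The following are equivalent:
\begin{enumerate}
\item the variety of $G$ is a product of two varieties of positive dimension;
\item $K$ is diffeomorphic to a product of two closed manifolds of positive dimension;
\item $K$ is homotopy equivalent to a product of two non-contractible spaces;
\item $G$ is of type $D_4$.
\end{enumerate}
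\end{thm}

\begin{proof}
Proposition~\ref{prop:D4} shows that (4) implies (1) and (2), and (2) clearly implies (3).

That (1) implies (3) is an observation from~\cite[Section~3]{Pop}.
The factors are smooth affine varieties, so each has no homology above its complex dimension.
Since $G\simeq K$ has non-zero rational homology in dimension $\dim_{\mathbb C}G$, each factor has non-zero homology in its own complex dimension.

Finally, suppose that $K\simeq X\times Y$ with $X$ and $Y$ non-contractible.
Both factors have finite fundamental group and are dominated by a finite complex.
A non-trivial finite group has infinite cohomological dimension, so the universal covers $\wt X$ and $\wt Y$ are also non-contractible.
Proposition~\ref{prop:indecomposable}, applied to $\wt K\simeq\wt X\times\wt Y$, gives (4).
\end{proof}

\section{Examples and non-examples}\label{sec:examples}

We end by spelling out Theorem~\ref{thm:sparse} in a few cases.
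The first two examples are coincidences between groups, and the last two show that coincidences can fail to occur.

\begin{ex}
A set with one element is sparse, and in that case the system of subspaces is just the vector space $V$.
So the variety and the homotopy type of $\Sp(n)^r/Z$ depend only on $n$, $r$ and the order of $Z$.
For $n=1$ and $r=2$, this recovers $\SO(4)\cong\SO(3)\times\Sp(1)$.
\end{ex}

\begin{ex}
Suppose that $A$ and $B$ generate the algebra of $d\times d$ matrices over $\F_2$.
Then the conjugacy class of $(A,B)$ has $|\mathrm{GL}_d(\F_2)|>2^{d^2-2}$ elements, and these give distinct central subgroups.
An automorphism of $\prod_i\Sp(n_i)^d$ acts on the center by permuting isomorphic factors.
So at least $2^{d^2-2}/(d!)^5$ pairwise non-isomorphic groups share the variety of $G_{A,B}$, whose dimension is linear in $d$.
\end{ex}

\begin{ex}
Let $n\ge F(2)$, and consider the quotients of $\Sp(2)\times\Sp(n)$ by the elements $(-1,1)$, $(1,-1)$ and $(-1,-1)$.
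These three groups have the same Lie algebra and the same homotopy groups.
If $n$ is even, the pairs $(U_2,U_n)$ are $(V,V)$, $(0,V)$ and $(V,V)$, so the first and the third have isomorphic varieties.
If $n$ is odd, the pairs are $(V,0)$, $(0,V)$ and $(V,V)$, so no two of the groups are homotopy equivalent.
By Theorem~\ref{thm:stable}, this persists after multiplying by any simply connected semisimple group.
\end{ex}

\begin{ex}
Suppose that $n_1,\dots,n_r$ are distinct, pairwise incomparable, and form a sparse set.
Then $U_{n_i}$ is spanned by $\chi_i$, and over $\F_2$ it therefore determines $\chi_i$.
So the system of subspaces determines the subgroup $Z$.
It follows that every central quotient of $\Sp(n_1)\times\dots\times\Sp(n_r)$ is determined, among all compact connected Lie groups, by its homotopy type.
\end{ex}

\end{document}
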